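# Spectral density of heterogeneous networks with arbitrary motifs: closed equations with a universal error bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the spectral density of a sparse random network built from arbitrary weighted motifs is determined, up to an explicit error, by finitely many deterministic equations. At distance $\eta$ from the real axis, the error in the resolvent is at most $18\kappa/\eta^3$, where $\kappa$ is the largest squared row norm of a motif. The bound is optimal up to the constant and holds for every degree distribution with finite mean. For networks of edges and triangles with mean degree $c$, it gives the high-connectivity spectrum and its $c^{-1/2}$ correction with error $O(1/c)$. For general motifs, we obtain a necessary and sufficient condition for the Wigner law. With one type of stub, we identify all high-connectivity limits and realize each of them by unweighted networks.

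## I. Introduction

Epidemic thresholds, relaxation times and the stability of equilibria on a network are governed by the eigenvalues of its adjacency matrix [1]. It is therefore useful to predict the distribution of these eigenvalues from local statistics, such as degrees and numbers of short loops.

For the configuration model, the cavity method gives exact equations whose unknown is a probability distribution [2,3]. When the mean degree $c$ is large, they reduce to an equation for one complex number [4,5]. The limit is the free multiplicative convolution of the rescaled degree law with the Wigner law [6]. Corrections in $1/c$ have been computed from moments [7] and by perturbation theory [8].

Short loops can be included by assembling the network from edges and triangles [9] or from general motifs [10]. Spectra have been obtained for regular networks with loops [11], for weakly clustered networks [12], and for regular and Erdős–Rényi hypergraphs [13,14]. Message passing treats general motifs on a single graph [15]. The work closest to ours is that of Pham, Peron and Metz [16], who derived exact distributional equations for any joint distribution of edges and triangles and solved them by Monte Carlo sampling. They left open the high-connectivity limit of heterogeneous networks and the range of validity of the Wigner law. They also reported that large-degree approximations fail in the presence of triangles, and suggested that motifs may pose a fundamental obstacle to such approximations.

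Here we settle these questions for arbitrary motifs. We replace the distributional equations by closed equations with one complex unknown per type of stub, and we prove an error bound that is uniform in the degree distribution and in the number, size and shape of the motifs. To our knowledge, such a bound is new even for the configuration model. The proof interpolates between the two sets of equations through a Bethe free energy. The general idea of interpolating free energies comes from spin-glass theory [17].

The bound has three consequences. For edges and triangles, the expansion in $c^{-1/2}$ is valid for every degree distribution. For general motifs, the Wigner law holds exactly when the degrees concentrate and the motif eigenvalues are small in a precise sense. Growing motifs produce a much larger family of limits, including negatively skewed laws.

Section II defines the ensemble. Section III derives the equations and the error bound, Sec. IV gives the consequences, and Sec. V discusses their scope. Four appendices complete the proofs.

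## II. The random motif network model

Each node carries $d_r$ stubs of type $r=1,\dots,R$. The vector $d$ has distribution $p_d$, with $0<\langle d_r\rangle<\infty$. We assume no other moment.

There is a finite list of motifs. Motif $h$ has a finite set of slots, a type $r(o)$ for each slot $o$, and a real symmetric weight matrix $B_h$ with zero diagonal. It occurs $n_h$ times per node, where
$$\sum_h n_h\,\#\{o\in h: r(o)=r\}=\langle d_r\rangle .$$
A network is generated by matching stubs to slots of the same type uniformly at random. Its adjacency matrix $A$ is the sum of the matrices of all motif copies. As the number of nodes $N$ grows, we require that the empirical law of $d$, its means, and the motif densities converge.

The Newman–Miller model [9] has $d=(s,t)$ and two motifs, an edge of weight $J_e$ and a triangle of weight $J_\Delta$. Giving each role in a motif its own type yields the model of Ref. [10].

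By the standard exploration of configuration models [18], the network converges locally in probability to a unimodular [19] tree of motifs $\mathcal T$. The root has degree law $p_d$. A stub of type $r$ is attached to a given slot $(h,o)$ of that type with probability $n_h/\langle d_r\rangle$. Every other slot, of type $q$ say, holds a new node with degree law $d_qp_d/\langle d_q\rangle$, and the construction repeats.

We define the strength of a node, the strength of a slot, and the largest slot strength by
$$w_i=\sum_jA_{ij}^2,\qquad \kappa_o=\sum_j(B_h)_{oj}^2,\qquad \kappa=\max_{h,o}\kappa_o. \tag{1}$$
If all edges have weight $1/\sqrt c$, then $w_i$ is the degree divided by $c$, and $\kappa$ is the largest degree inside a motif divided by $c$. A small $\kappa$ does not require small eigenvalues of $B_h$.

## III. The spectral density of the adjacency matrix

Let $z=\lambda-i\eta$ with $\eta>0$. The limiting spectral measure $\rho$ is encoded in
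$$G(z)=\lim_{N\to\infty}\frac1N{\rm Tr}\,(z-A)^{-1}=\int\frac{\rho(\mathrm dx)}{z-x}.$$

### A. The resolvent distributional equations

Diagonal resolvent elements lie in the disc $\mathbb D_\eta=\{g:\eta|g|^2\le{\rm Im}\,g\}$, which has diameter $1/\eta$. Its nonzero points are those with ${\rm Im}\,g^{-1}\le-\eta$.

Let $B$ be real symmetric, and let $\Gamma$ be diagonal with entries in $\mathbb D_\eta$. Vanishing entries are understood by continuity. The vector $\psi=(\Gamma^{-1}-B)^{-1}b$ satisfies ${\rm Im}\,b^\dagger\psi\ge\eta\|\psi\|^2$. The Cauchy–Schwarz inequality then gives, for real $b$,
$$\|(\Gamma^{-1}-B)^{-1}\|\le1/\eta,\qquad b^T(\Gamma^{-1}-B)^{-1}b\in\|b\|^2\,\mathbb D_\eta. \tag{2}$$
Taking reciprocals shows also that, for $g\in\mathbb D_\eta$ and $y\in\kappa\mathbb D_\eta$,
$$\frac{g}{1-gy}\in\mathbb D_\eta,\qquad \frac{y}{1-gy}\in\kappa\mathbb D_\eta. \tag{3}$$

Consider a slot $o$ of motif $h$. Let $b$ contain the couplings of $o$ to the other slots, and let a prime denote deletion of row and column $o$. The self-energy that the motif contributes at $o$ is
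$$y_{h,o}(\Gamma)=b^T(\Gamma'^{-1}-B_h')^{-1}b\in\kappa\mathbb D_\eta .$$
Schur's formula gives
$$\det(1-\Gamma B_h)=\det(1-\Gamma'B_h')\,(1-\Gamma_{oo}\,y_{h,o}). \tag{4}$$

Eliminating the branches of $\mathcal T$ yields equations for a node message $g_r$ and a motif message $y_r$:
$$g_r\overset{\rm law}{=}\frac1{z-S_r},\qquad y_r\overset{\rm law}{=}y_{h,o}(\Gamma),\qquad G=\mathbb E\frac1{z-S}. \tag{5}$$
Here $S$ is a sum containing $d_q$ independent copies of $y_q$ for each $q$, with $d$ drawn from $p_d$. The sum $S_r$ is defined likewise, but $d$ is drawn from $d_rp_d/\langle d_r\rangle$ and one term of type $r$ is omitted. The slot $(h,o)$ of type $r$ has probability $n_h/\langle d_r\rangle$, and the $\Gamma_{jj}$ are independent copies of $g_{r(j)}$.

For a triangle,
$$y=J_\Delta^2\,\frac{g_1+g_2+2J_\Delta g_1g_2}{1-J_\Delta^2g_1g_2},$$
which recovers the equations of Ref. [16]. Equations (5) are the ensemble version of the message passing of Ref. [15]. Appendix A shows, by standard arguments, that they have a unique solution with $g_r\in\mathbb D_\eta$ and that this solution gives the limit $G$.

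### B. The closed equations

We now replace the random messages by numbers $\gamma_r$ and $\xi_r$. With $\Gamma_h={\rm diag}(\gamma_{r(j)})_{j\in h}$, consider
$$G_d=\Big(z-\sum_rd_r\xi_r\Big)^{-1},\qquad \gamma_r=\frac{\langle d_rG_d\rangle}{\langle d_r\rangle},\qquad G_*=\langle G_d\rangle, \tag{6}$$
$$\xi_r=\frac1{\langle d_r\rangle}\sum_hn_h\sum_{o\in h:\,r(o)=r}\big[B_h(1-\Gamma_hB_h)^{-1}\big]_{oo}. \tag{7}$$
Since $B_h$ has zero diagonal, the summand has two other forms,
$$\big[B_h(1-\Gamma B_h)^{-1}\big]_{oo}=\big[B_h(\Gamma^{-1}-B_h)^{-1}B_h\big]_{oo}=\frac{y_{h,o}}{1-\Gamma_{oo}y_{h,o}}. \tag{8}$$
The last follows by differentiating the logarithm of Eq. (4) in $\Gamma_{oo}$.

Equations (6) and (7) have a unique solution with ${\rm Im}\,\gamma_r>0$, and direct iteration converges to it. The function $G_*$ is the resolvent of a probability measure $\rho_*$ (Appendix A). Our main result is the following.

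*For every ensemble of Sec. II and every $z=\lambda-i\eta$ with $\eta>0$,*
$$\boxed{\,|G(z)-G_*(z)|\le\frac{18\,\kappa}{\eta^3}\,}. \tag{9}$$

The next two subsections prove Eq. (9) for bounded degrees. Appendix A removes this restriction.

### C. Interpolating between the two sets of equations

Fix $\tau\in[0,1]$. Let $\hat g_r$ equal $g_r$ with probability $\tau$ and $\gamma_r$ otherwise. Let $\hat y_r$ equal $y_r$ with probability $\tau$ and $\xi_r$ otherwise. A hat on $S$, $S_r$ or $\Gamma$ means that it is built from independent copies of these mixed messages. We impose
$$g_r\overset{\rm law}{=}\frac1{z-\hat S_r},\qquad y_r\overset{\rm law}{=}y_{h,o}(\hat\Gamma), \tag{10}$$
$$\gamma_r=\mathbb E\frac{g_r}{1-g_r\xi_r},\qquad \xi_r=\mathbb E\frac{y_r}{1-\gamma_ry_r}, \tag{11}$$
and set $G_\tau=\mathbb E(z-\hat S)^{-1}$. At $\tau=1$ these equations contain Eqs. (5). At $\tau=0$ they reduce to Eqs. (6) and (7), by Eq. (8). Hence $G_1=G$ and $G_0=G_*$.

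To construct a solution, start from zero and update $g,\gamma,y,\xi$ in that order. Attach the random choices to a tree, so that all iterates live on one probability space. By Eqs. (2) and (3), the iterates are analytic for $\eta>0$, with $g,\gamma\in\mathbb D_\eta$ and $y,\xi\in\kappa\mathbb D_\eta$.

Because the degrees are bounded, the iterates are also analytic and $O(1/|z|)$ outside a fixed circle, uniformly in $\tau$ and in the number of sweeps. The identity
$$(z-S)^{-1}-(z-S')^{-1}=(S-S')(z-S)^{-1}(z-S')^{-1}$$
shows that each sweep fixes at least one more coefficient of the expansions in $1/z$. The iterates therefore converge for large $|z|$, and by Vitali's theorem for all $\eta>0$. Each coefficient of a moment of a message involves finitely many sweeps, so it is a polynomial in $\tau$.

For large $|z|$, introduce the Bethe free energy
$$\Phi=\mathbb E\ln(z-\hat S)+\sum_hn_h\,\mathbb E\ln\det(1-\hat\Gamma_hB_h)-\sum_r\langle d_r\rangle\big[\tau\,\mathbb E\ln(1-g_ry_r)-(1-\tau)\gamma_r\xi_r\big], \tag{12}$$
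where $g_r$ and $y_r$ are independent. Suppressing $r$, write
$$X_k=\mathbb Eg^k,\quad Y_k=\mathbb Ey^k,\quad \hat X_k=\tau X_k+(1-\tau)\gamma^k,\quad \hat Y_k=\tau Y_k+(1-\tau)\xi^k .$$
These quantities are $O(z^{-k})$. Each order of $\Phi-\ln z$ in $1/z$ is thus a polynomial in finitely many of them, and the chain rule applies order by order.

The first term of Eq. (12) depends on the messages only through the $\hat Y_k$. Single out one stub and use
$$\ln(z-\hat S_r-y)=\ln(z-\hat S_r)-\sum_{k\ge1}\frac{y^k}{k\,(z-\hat S_r)^k}.$$
By Eq. (10), the derivative of that term in $\hat Y_k$ is $-\langle d_r\rangle X_k/k$. In the same way, Eq. (4) shows that the derivative of the second term in $\hat X_k$ is $-\langle d_r\rangle Y_k/k$. Therefore
$$\mathrm d\Phi=G_\tau\,\mathrm dz-\sum_r\langle d_r\rangle\Big\{\sum_k\frac{X_k\,\mathrm d\hat Y_k+Y_k\,\mathrm d\hat X_k}{k}-\mathrm d\Big[\tau\sum_k\frac{X_kY_k}k+(1-\tau)\gamma\xi\Big]\Big\}.$$

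The terms in $\mathrm dX_k$ and $\mathrm dY_k$ cancel. Those in $\mathrm d\xi$ and $\mathrm d\gamma$ cancel because Eq. (11) reads $\gamma=\sum_kX_k\xi^{k-1}$ and $\xi=\sum_kY_k\gamma^{k-1}$. What remains is $\mathrm d\Phi=G_\tau\,\mathrm dz+K\,\mathrm d\tau$, where $K=\sum_r\langle d_r\rangle K_r$ and
$$K_r=\mathbb E\ln(1-g_ry_r)-\mathbb E\ln(1-g_r\xi_r)-\mathbb E\ln(1-\gamma_ry_r)-\gamma_r\xi_r. \tag{13}$$
Equating mixed derivatives and integrating over $\tau$, we obtain
$$G(z)-G_*(z)=\partial_z\int_0^1K(\tau,z)\,\mathrm d\tau. \tag{14}$$
This was derived for large $|z|$. Every product inside the logarithms of Eq. (13) has modulus at most $\kappa/\eta^2$. Both sides of Eq. (14) are therefore analytic for $\eta^2>\kappa$, and the identity holds throughout that half-plane.

### D. Bounding the error

Suppose that $x=\kappa/\eta^2\le1/8$, and put $a_r=\mathbb E|g_r|^2$ and $b_r=\mathbb E|y_r|^2$. With $L(u)=\ln(1-u)+u$, Eq. (13) becomes
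$$K_r=\mathbb EL(g_ry_r)-\mathbb EL(g_r\xi_r)-\mathbb EL(\gamma_ry_r)-(\mathbb Eg_r-\gamma_r)(\mathbb Ey_r-\xi_r).$$
For $|u|\le x$ we have $|L(u)|\le|u|^2/[2(1-x)]$. Equation (11) gives
$$|\gamma_r|\le\frac{\sqrt{a_r}}{1-x},\quad|\xi_r|\le\frac{\sqrt{b_r}}{1-x},\quad|\mathbb Eg_r-\gamma_r|\le\frac{a_r|\xi_r|}{1-x},\quad|\mathbb Ey_r-\xi_r|\le\frac{b_r|\gamma_r|}{1-x}.$$
Using also $|\gamma_r\xi_r|\le x$, we find
$$|K_r|\le a_rb_r\Big[\frac1{2(1-x)}+\frac1{(1-x)^3}+\frac x{(1-x)^2}\Big]\le\frac94\,a_rb_r. \tag{15}$$

The dependence on the degrees is removed by a sum rule. Since $|z-\hat S|\ge\eta+{\rm Im}\,\hat S$, singling out each stub in turn gives
$$\frac1{4\eta}\ge\mathbb E\frac{{\rm Im}\,\hat S}{|z-\hat S|^2}=\sum_r\langle d_r\rangle\,\mathbb E\frac{|g_r|^2\,{\rm Im}\,\hat y_r}{|1-g_r\hat y_r|^2}\ge\sum_r\frac{\langle d_r\rangle a_r\,\mathbb E\,{\rm Im}\,\hat y_r}{(1+x)^2}. \tag{16}$$
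Membership in $\kappa\mathbb D_\eta$ gives $\mathbb E\,{\rm Im}\,y_r\ge\eta b_r/\kappa$. By Eqs. (3) and (11), we also have ${\rm Im}\,\xi_r\ge\eta b_r/[\kappa(1+x)^2]$. Hence
$$\sum_r\langle d_r\rangle a_rb_r\le\frac{(1+x)^4\,x}{4},$$
and Eq. (15) yields $|K|\le\kappa/\eta^2$ whenever $\eta^2\ge8\kappa$.

If $\eta^2\ge18\kappa$, apply Cauchy's estimate to Eq. (14) on the circle of radius $\eta/3$ around $z$. This gives $|G-G_*|\le27\kappa/(4\eta^3)$. If $\eta^2<18\kappa$, both resolvents lie in $\mathbb D_\eta$, so $|G-G_*|\le1/\eta<18\kappa/\eta^3$. This proves Eq. (9).

The order of the bound cannot be improved. Let $m=1/(z-m)$ be the resolvent of the Wigner law $\rho_{\rm w}$. For regular graphs of degree $1/\kappa$ and weight $\sqrt\kappa$, Eqs. (5)–(7) read
$$G=\frac1{z-g},\qquad g=\frac1{z-(1-\kappa)g},\qquad G_*=\frac1{z-G_*/(1-\kappa G_*^2)} .$$
At $z=-i$ they give $G-G_*=-2\kappa m^5/(1-m^2)+O(\kappa^2)$. Rescaling all weights then produces an error of order $\kappa/\eta^3$ at any $\eta\gg\sqrt\kappa$.

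Equation (9) also controls the measures themselves. Let $f$ be smooth, with $f'$ of compact support. Appendix B shows that, for every $\ell>0$,
$$\Big|\int f\,\mathrm d\rho-\int f\,\mathrm d\rho_*\Big|\le3\kappa\sum_{k=1}^4\ell^{\,k-3}\,\|f^{(k)}\|_{L^1}. \tag{17}$$
A smoothed step of width $\ell=\kappa^{1/3}$ shows that the Lévy distance between $\rho$ and $\rho_*$ is at most a universal constant times $\kappa^{1/3}$.

## IV. Results

### A. Networks with edges and triangles

Take the Newman–Miller model with any distribution $p_{st}$ and with $J_e=J_\Delta=J=1/\sqrt c$, so that $\kappa\le2/c$. Write $w_e=s/c$, $w_\Delta=2t/c$ and $w=w_e+w_\Delta$. Equations (6) and (7) become
$$G_w=\frac1{z-w_eR_e(\gamma_e)-w_\Delta R_\Delta(\gamma_\Delta)},\qquad\gamma_r=\frac{\langle w_rG_w\rangle}{\langle w_r\rangle},\qquad G_*=\langle G_w\rangle, \tag{18}$$
$$R_e(\gamma)=\frac\gamma{1-J^2\gamma^2},\qquad R_\Delta(\gamma)=\frac\gamma{(1-2J\gamma)(1+J\gamma)} .$$
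These two scalar equations reproduce the solution of the distributional equations of Ref. [16] within $36/(c\eta^3)$.

Let $G^{(0)}$ and $\gamma_r^{(0)}$ solve Eq. (18) at $J=0$, with the law of $(w_e,w_\Delta)$ unchanged. Then, for every $p_{st}$ and every $\eta>0$,
$$\Big|\,G-G^{(0)}+\frac{\langle w_\Delta\rangle}{3\sqrt c}\,\partial_z\big(\gamma_\Delta^{(0)}\big)^3\Big|\le\frac{40}{c\,\eta^3}. \tag{19}$$

To prove this, treat $J$ as a complex parameter with $|J|<\eta/2$. Each $R_r$ is an average of terms $(\gamma^{-1}-x)^{-1}$ with $|x|\le2|J|$. The fixed-point argument of Appendix A therefore applies on $\mathbb D_{\eta'}$ for $2|J|<\eta'<\eta$. It shows that $G_*$ is analytic in $J$, with values in $\mathbb D_\eta$. Its $k$th Taylor coefficient, for $k\ge1$, is then at most $(2\eta)^{-1}(2/\eta)^k$ in modulus.

For $J\le\eta/4$, the remainder after first order is at most $4J^2/\eta^3$, to which we add $36J^2/\eta^3$. For $J>\eta/4$, the difference between $G$ and the first-order Taylor polynomial is at most $1/\eta+J/\eta^2\le20J^2/\eta^3$.

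It remains to identify the first coefficient. Equations (18) state that
$$\Big\langle\ln\Big(z-\sum_rw_r\zeta_r\Big)\Big\rangle+\sum_r\langle w_r\rangle\Big[\gamma_r\zeta_r-\int_0^{\gamma_r}R_r(u)\,\mathrm du\Big]$$
is stationary in $\gamma_r$ and $\zeta_r$. The $z$ derivative of the stationary value is $G_*$, and its $J$ derivative at $J=0$ is $-\langle w_\Delta\rangle(\gamma^{(0)}_\Delta)^3/3$. Equating mixed derivatives completes the proof of Eq. (19).

The function $G^{(0)}$ solves the high-connectivity problem posed in Ref. [16]. In general it differs from the configuration-model law [5,6] with the same total degrees. Indeed, for bounded $w$, expansion of Eq. (18) gives the sixth moment
$$2\langle w^3\rangle+3\sum_r\frac{\langle ww_r\rangle^2}{\langle w_r\rangle}.$$
This exceeds the configuration-model value $2\langle w^3\rangle+3\langle w^2\rangle^2$ unless $\langle ww_r\rangle/\langle w_r\rangle$ is the same for both types.

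For regular networks, $G^{(0)}=\gamma_r^{(0)}=m$, and $m=e^{i\theta}$ at $\lambda=2\cos\theta$. Equation (19) and Appendix B give, against smooth test functions,
$$\rho(\lambda)=\rho_{\rm w}(\lambda)+\frac{\langle w_\Delta\rangle}{2\pi\sqrt c}\,\frac{\lambda(\lambda^2-3)}{\sqrt{4-\lambda^2}}\,\mathbf 1_{|\lambda|<2}+O(1/c). \tag{20}$$
The correction is the perturbative formula of Ref. [16]. A comparison at $c=60$ led its authors to suggest that it fails however large $c$ is. Equation (20) shows that it is the correct leading deviation from the Wigner law in this weak sense. It is not uniformly valid at the band edges, where it diverges.

Equation (19) also accounts for the symmetrization by triangle fluctuations observed in Ref. [16]. The density of $G^{(0)}$ is even, so the leading asymmetry is controlled by $\gamma_\Delta^{(0)}$. At $J=0$, the imaginary part of the equation for $\gamma_\Delta$ gives $\langle w_\Delta^2|G_w|^2\rangle\le\langle w_\Delta\rangle$. Splitting the average at $w_\Delta=a$ and using the Cauchy–Schwarz inequality, we get
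$$|\gamma^{(0)}_\Delta|\le\frac a{\eta\langle w_\Delta\rangle}+\sqrt{\frac{\mathbb P(w_\Delta>a)}{\langle w_\Delta\rangle}}\qquad\text{for all }a\ge0 .$$
When the triangles condense on a vanishing fraction of nodes at fixed $\langle w_\Delta\rangle$, the leading asymmetry therefore disappears, although the third moment is unchanged.

### B. The range of validity of the Wigner law

Consider any sequence of ensembles with $\mathbb Ew=1$ and $\kappa\to0$. The types, motifs and degree laws may all change along the sequence. Define the probability measure
$$\sigma=\sum_hn_h\sum_{x\in{\rm spec}\,B_h}x^2\,\delta_x, \tag{21}$$
where eigenvalues are counted with multiplicity. Appendix C proves the following criterion.

*The spectral measure converges weakly to $\rho_{\rm w}$ if and only if $w\to1$ in probability and $\sigma\to\delta_0$ weakly.*

For edges and triangles the second condition is automatic. The Wigner law then holds exactly when $(s+2t)/c\to1$ in probability, however strongly $s$ and $t$ fluctuate separately.

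If every node belongs to $t\to\infty$ cliques of size $n$, the criterion becomes $n=o(\sqrt c)$, in agreement with the results for regular hypergraphs [13]. The clustering coefficient is $(n-2)/(c-1)$, so the Wigner law is already lost when the clustering is of order $c^{-1/2}$.

### C. Networks with growing motifs

Suppose that there is one type of stub and $\mathbb Ew=1$. Let $\nu$ be the law of $d/\langle d\rangle$. Since ${\rm Tr}\,B_h=0$, Eqs. (6) and (7) become
$$G_*=\int\frac{\nu(\mathrm dv)}{z-vR(\gamma)},\qquad\gamma=\int\frac{v\,\nu(\mathrm dv)}{z-vR(\gamma)},\qquad R(\gamma)=\int\frac{\sigma(\mathrm dx)}{\gamma^{-1}-x}. \tag{22}$$
These equations define a probability measure $\rho_{\nu,\sigma}$ for any law $\nu$ on $[0,\infty)$ of mean at most one and any positive measure $\sigma$ of mass at most one. It equals $\delta_0$ if $\nu=\delta_0$ or $\sigma=0$.

In the language of free probability [20], $R$ is the $R$-transform of a centered freely infinitely divisible law, and $\rho_{\nu,\sigma}$ is its free multiplicative convolution with $\nu$. Dense matrix models of freely infinitely divisible laws are known [21]. Appendix D proves the following classification, using only Eq. (22).

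*The limits of $\rho$ along sequences with one stub type, $\mathbb Ew=1$ and $\kappa\to0$ are exactly the laws $\rho_{\nu,\sigma}$. Each is attained by networks in which every edge has weight $1/\sqrt c$.*

Taking $\nu=\delta_1$ gives every centered freely infinitely divisible law of variance at most one. For example, $\sigma=\delta_{-1}$ gives the mirror image of the centered Marchenko–Pastur law. Its third moment is $-1$, although every unweighted network has ${\rm Tr}\,A^3\ge0$. The compensating positive contribution comes from a vanishing fraction of eigenvalues that escape to $+\infty$.

## V. Discussion

We have reduced the spectral density of networks with arbitrary motifs to finitely many deterministic equations, with an error controlled by the single parameter $\kappa$. Motifs are thus no obstacle to a high-connectivity theory. Their eigenvalues need not be small, because Eq. (7) keeps all closed walks inside each motif. No condition on the tails of the degree distribution is needed, because the sum rule (16) bounds the total effect of all stubs of a node.

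The results have definite limits. We take $N\to\infty$ before $\kappa\to0$. The bound resolves the spectrum only on scales above $\kappa^{1/3}$, so it does not address outliers, band-edge fluctuations or localization. It is informative only when $\kappa$ is small compared with typical node strengths. The classification in Sec. IV C assumes one stub type, whereas Eq. (9) and the Wigner criterion do not.

It would be useful to extend the interpolation to the distribution of the local density of states, and to networks in which motifs overlap along edges.

## Appendix A: Existence, uniqueness and removal of the degree cutoff

*The distributional equations.* The operator $A$ on $\mathcal T$ is almost surely essentially self-adjoint [22]. We recall why. A vector in $\ker(z-A^*)$ that vanishes on all nodes with more than $M$ stubs is an eigenvector of a bounded self-adjoint operator with a nonreal eigenvalue, so it is zero. The von Neumann dimension of this kernel is therefore at most $\mathbb P(\sum_rd_r>M)$, which tends to zero. Deleting a motif is a finite-rank perturbation, so the branches of $\mathcal T$ have the same property.

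Let $\mathcal T_n$ consist of the nodes within $n$ motifs of the root $0$. Suppose that vectors $\psi_n$ on $\mathcal T_n$ satisfy $\|\psi_n\|\le1/\eta$ and solve $(z-A)\psi_n=\delta_0$ on $\mathcal T_{n-1}$. Every weak limit solves $(z-A^*)\psi=\delta_0$ in $\ell^2$, and hence is the resolvent column. It follows that
$$\psi_n(0)\to(z-A)^{-1}_{00}\quad\text{uniformly over all such }\psi_n. \tag{A1}$$

Apply this first to the resolvent column of a finite network whose neighborhood is $\mathcal T_n$. Local convergence then shows that $N^{-1}{\rm Tr}(z-A)^{-1}$ tends in probability to $\mathbb E(z-A)_{00}^{-1}$.

Next place arbitrary messages from $\mathbb D_\eta$ on the boundary of $\mathcal T_n$, or of a branch. The resulting column obeys the norm bound by Eq. (2), and its root entry is the $n$th iterate of Eqs. (5). By Eq. (A1), the iterates converge to a limit independent of the initial laws. This proves existence and uniqueness, and identifies $G$.

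*The closed equations.* We use the Earle–Hamilton theorem, as is customary for resolvent equations [23]. It states that a holomorphic map of a bounded domain of $\mathbb C^R$ into a compact subset of that domain has a unique fixed point, which attracts all orbits.

Take the interior of $\mathbb D_{\eta/2}^R$ as the domain. Equations (2) and (8) give ${\rm Im}\,\xi_r\ge0$ and $|\xi_r|\le2\kappa/\eta$. The updated $\gamma_r$ thus lies in $\mathbb D_\eta$ and satisfies
$${\rm Im}\,\gamma_r\ge\frac\eta{\langle d_r\rangle}\Big\langle d_r\Big(|z|+\frac{2\kappa}\eta\sum_qd_q\Big)^{-2}\Big\rangle>0 .$$
These conditions define a compact subset of the domain. Any solution with ${\rm Im}\,\gamma_r>0$ has ${\rm Im}\,\xi_r\ge0$, so it lies in the domain and is this fixed point.

By Vitali's theorem, the solution is analytic in $z$. Since ${\rm Im}\,G_*>0$ and $zG_*\to1$ along the imaginary axis, $G_*$ is the resolvent of a probability measure. The same argument applies to Eqs. (18) and (22).

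*Unbounded degrees.* On the event $\sum_rd_r>M$, replace $d$ by an independent bounded vector of nonnegative integers with the same conditional mean. This preserves $\langle d_r\rangle$, $n_h$ and $\kappa$. As $M\to\infty$, the modified laws $p_d$ and $d_rp_d/\langle d_r\rangle$ converge in total variation.

The two trees can then be coupled to agree to any fixed depth with probability tending to one. Equation (A1) gives convergence of $G$. Every limit point of the modified $(\gamma,\xi)$ solves Eqs. (6) and (7), so uniqueness gives convergence of $G_*$. Equation (9) passes to the limit.

## Appendix B: Smooth test functions

Let $D$ be the resolvent of a finite signed measure $\mu$ of total mass zero, with $|D|\le M/\eta^3$. Its primitive $F(z)=i\int_0^\infty D(z-iy)\,\mathrm dy$ satisfies $|F|\le M/(2\eta^2)$. Moreover, ${\rm Im}\,F/\pi$ is the Poisson smoothing of the distribution function of $\mu$. Hence
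$$u(\eta)=\frac1\pi\int f'(\lambda)\,{\rm Im}\,F(\lambda-i\eta)\,\mathrm d\lambda\;\longrightarrow\;-\int f\,\mathrm d\mu\qquad(\eta\to0).$$
Using $\partial_\eta F=-i\partial_\lambda F$ and integrating by parts, we get $|u^{(k)}(\eta)|\le M\|f^{(k+1)}\|_{L^1}/(2\pi\eta^2)$. Insert these bounds into Taylor's formula,
$$u(0^+)=u(\ell)-\ell u'(\ell)+\frac{\ell^2}2u''(\ell)-\frac12\int_0^\ell\eta^2u'''(\eta)\,\mathrm d\eta .$$
The choice $M=18\kappa$ gives Eq. (17), and $M=40/c$ gives the error in Eq. (20).

## Appendix C: Proof of the Wigner criterion

For operators defined covariantly on $\mathcal T$, write ${\rm tr}\,X=\mathbb EX_{00}$ and $\|X\|_2^2=\mathbb E\|X\delta_0\|^2$. Unimodularity makes ${\rm tr}$ a trace [19].

Split $B_h$ into its spectral parts with $|x|\le L$ and $|x|>L$, and erase the diagonal of each. Call the results $B_h^{\le L}$ and $B_h^{>L}$, and the corresponding operators $A^{\le L}$ and $A^{>L}$. Then $A=A^{\le L}+A^{>L}$. The truncation does not increase slot strengths. Since two motifs share at most one node,
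$$\|B_h^{\le L}\|\le2L,\qquad\|A^{>L}\|_2^2\le\sigma(|x|>L). \tag{C1}$$

*Sufficiency.* Let $L\to0$ so slowly that $\sigma(|x|>L)\to0$, and replace $A$ by $A^{\le L}$. This changes $G$ by at most $\|A^{>L}\|_2/\eta^2\to0$. The original strengths tend to one in $L^1$, because their mean is one. So do the new strengths, which are smaller and have mean tending to one.

Let $\bar\kappa_r$ be the new mean strength of a slot of type $r$, and put $\bar w=\sum_rd_r\bar\kappa_r$. This is the conditional mean of the node strength given $d$, so $\langle|\bar w-1|\rangle\to0$.

Fix $\eta\ge2$ and set $e=\langle|G_d-m|\rangle$. Equation (2) gives $\|(\Gamma^{-1}-B)^{-1}-\Gamma\|\le2L/\eta^2$. By Eq. (8) and the symmetry of $B$,
$$\sum_r\langle d_r\rangle|\xi_r-\bar\kappa_rm|\le\sum_r\langle d_r\rangle\bar\kappa_r|\gamma_r-m|+o(1)\le\langle\bar w\,|G_d-m|\rangle+o(1)=e+o(1).$$
The identity $G_d-m=G_d\,m\,(\sum_rd_r\xi_r-m)$ now gives $e\le[e+o(1)]/\eta^2$. Thus $e\to0$, and Eq. (9) gives $G\to m$ for $\eta\ge2$. This implies weak convergence.

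*Necessity.* The argument ends with a fourth-moment identity, in the spirit of the fourth-moment theorem for infinitely divisible laws [24]. Two truncations are needed first, because we do not assume that fourth moments converge.

Let $Z$ be obtained from $A$ by clipping its spectrum to $[-2,2]$. Since $\rho\to\rho_{\rm w}$ and both measures have second moment one, $\epsilon=\|A-Z\|_2\to0$. The inequality $\sqrt{w_0}\le2+\|(A-Z)\delta_0\|$ gives
$$\mathbb E[w\,\mathbf 1_{w>9}]\le9\epsilon^2 .$$

Next put $q=\sigma(|x|>8)$. As $B_h$ has zero diagonal, ${\rm tr}(AA^{>8})=q$. Erasing a diagonal at most doubles the trace norm $\|\cdot\|_1$. Summing motif by motif and using $\|Z\|\le2$, we get
$$|{\rm tr}(ZA^{>8})|\le2\sum_hn_h\|B_h^{>8}\|_1\le q/2 .$$
By Eq. (C1), $q\le q/2+\epsilon\sqrt q$, and so $q\le4\epsilon^2$.

Let $P$ project onto the nodes with $w\le9$, and set $\tilde A=PA^{\le8}P$. The two estimates show that $\|A-\tilde A\|_2\to0$. The motif blocks $\tilde B_h$ of $\tilde A$ have norm at most 16, and its node strengths satisfy $\tilde w\le\min(w,9)$.

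To bound $\|\tilde A\|$, orient $\mathcal T$ away from the root, as in Haagerup-type inequalities [25]. The couplings among the children in each motif form disjoint blocks of norm at most 16. The couplings from parents to children form a matrix whose rows have disjoint supports, so its norm is at most 3. Hence $\|\tilde A\|\le22$. Both $\tilde A$ and $Z$ are uniformly bounded and $\|\tilde A-Z\|_2\to0$, so ${\rm tr}\,\tilde A^4\to2$.

A closed walk of length four either stays in one motif or traverses one edge twice in each of two adjacent motifs. Therefore
$${\rm tr}\,\tilde A^4=\sum_hn_h\,\mathbb E\,{\rm Tr}\,\tilde B_h^4+2\,\mathbb E\tilde w^2+O(\kappa).$$
Since $\mathbb E\tilde w\to1$, both the variance of $\tilde w$ and the sum $Q=\sum_hn_h\mathbb E\,{\rm Tr}\,\tilde B_h^4$ tend to zero. As $\mathbb E|w-\tilde w|\to0$, we obtain $w\to1$ in probability.

Finally, for $a>0$ we have $x^2\mathbf 1_{|x|>2a}\le4(|x|-a)_+^2$ and $(|x|-a)_+\le x^2/(4a)$. The Hoffman–Wielandt inequality, applied in each motif, gives
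$$\sigma(|x|>2a)\le8\|A-\tilde A\|_2^2+\frac Q{2a^2}\to0 .$$

## Appendix D: Classification of the limits

*Every limit has the stated form.* Along a subsequence, $\nu_n\to\nu$ weakly and $\sigma_n\to\sigma$ vaguely. The mean of $\nu$ and the mass of $\sigma$ are at most one. By Eq. (9), it suffices to show that $\rho_{\nu_n,\sigma_n}\to\rho_{\nu,\sigma}$.

Fix $z$, and note that $|R_n|\le1/\eta$. If $\nu=\delta_0$, this gives $G_*\to1/z$. Otherwise,
$${\rm Im}\,\gamma_n\ge\eta\int v\,(|z|+v/\eta)^{-2}\,\nu_n(\mathrm dv)$$
is bounded away from zero. Along any subsequence with $\gamma_n\to\gamma$, we then have $R_n(\gamma_n)\to R(\gamma)$, because the integrand in $R$ vanishes at infinity.

If $\sigma=0$, again $G_*\to1/z$. In the remaining case ${\rm Im}\,R(\gamma)>0$, so both integrands in $v$ in Eq. (22) are bounded and converge uniformly. The equations pass to the limit, and uniqueness identifies it.

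*Every such law occurs.* Let $c\to\infty$ and give all edges weight $1/\sqrt c$. We use three families of motifs.

For $x>0$, take a clique of size $n=\lceil x\sqrt c\,\rceil$. Its top eigenvalue tends to $x$ and carries the fraction $(n-1)/n$ of ${\rm Tr}\,B^2$. Its normalized contribution to $\sigma$ therefore tends to $\delta_x$.

For $x<0$, take the collinearity graph of a generalized quadrangle of order $(q,q^2)$, which exists for every prime $q$ [26]. This graph has $(q+1)(q^3+1)$ vertices and degree $q(q^2+1)$. It has the eigenvalue $-(q^2+1)$ with multiplicity $q(q^2-q+1)$. That eigenvalue carries the fraction $(q^2+1)/(q+1)^2$ of ${\rm Tr}\,B^2$. By the prime number theorem, we can choose $q$ with $q^2/\sqrt c\to|x|$. The contribution then tends to $\delta_x$.

Cliques of size $\lceil c^{3/4}\rceil$ send their contribution to infinity and account for any missing mass.

All these motifs have internal degree $O(c^{3/4})$, so $\kappa\to0$. Since $\sigma$ is linear in the densities $n_h$, mixtures realize every measure of mass at most one with finite support in $\mathbb R\setminus\{0\}$.

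The densities fix $\langle d\rangle\ge1/\kappa$, which diverges. Draw $v$ from $\nu$ and round $v\langle d\rangle$ to an integer without bias. If $\nu$ has mean below one, restore the mean with a vanishing fraction of hubs. Then $d/\langle d\rangle\to\nu$ in law. The finitely supported measures above are vaguely dense, so a diagonal sequence and the first part complete the proof.
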